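\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of non-generic blow-up]{A short construction of non-generic blow-up solutions for the quintic NLS on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

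This paper concerns the mass-critical focusing Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+|\psi|^4\psi=0,\qquad x\in\R .
\end{equation}
Its ground state $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ solves $Q''-Q+Q^5=0$ and gives the standing wave $e^{it}Q$. Besides phase rotations, translations and scaling, the equation has the Galilei and pseudo-conformal symmetries
\begin{align*}
\psi&\longmapsto e^{i(\omega x-\omega^2t)}\psi(t,x-2\omega t),\\
\psi&\longmapsto \ell^{1/2}e^{-i\beta\ell x^2/4}\psi(\ell t,\ell x),\qquad \ell=(1-\beta t)^{-1}.
\end{align*}
For $\beta>0$ the second one turns the standing wave into a solution whose $H^1$ norm grows like $(T-t)^{-1}$, with $T=1/\beta$.

This rate is exceptional. The stable regime near $Q$ is the log-log regime, constructed by Perelman \cite{Per} and analyzed by Merle and Rapha\"el \cite{MeRa,Ra}. Bourgain and Wang \cite{BW} found further solutions with the rate $(T-t)^{-1}$ by prescribing, at the blow-up time, a remainder which is very flat at the singular point. In the plane, such solutions were shown to be unstable in \cite{MRS}. Perelman conjectured that the rate $(T-t)^{-1}$ persists on a manifold of data of codimension one. Krieger and Schlag \cite{KriSch2} proved the existence part of this conjecture: every small, smooth and localized perturbation in the continuous subspace of the linearized operator has a quadratically small correction which restores this rate. Their proof takes more than a hundred pages, and we know of no other. Our purpose is to give a short one.

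Write $(f,g)=\Re\int f\bar g$ and $\Lambda=\frac12+x\partial_x$. Let $\rho$ be the even Schwartz solution of $(-\partial_x^2+1-5Q^4)\rho=x^2Q$. The root space of the linearization at $Q$ is the real span $\calN$ of
\[
\eta_1=iQ,\quad \eta_2=\Lambda Q,\quad \eta_3=Q',\quad \eta_4=ixQ,\quad \eta_5=ix^2Q,\quad \eta_6=\rho .
\]
Only the last function, called the exotic mode in \cite{KriSch2}, does not come from a symmetry. For $\Pi=(\gamma,\omega,\beta,\lambda,\mu)$ with $\lambda>0$ put
\[
(\calS_\Pi f)(x)=\lambda^{1/2}e^{i(\gamma+\omega z-\beta z^2/4)}f(z),\qquad z=\lambda(x-\mu),
\]
and let $\|U\|_X=\|U\|_{H^1}+\|\la x\ra U\|_{L^1}+\|\la x\ra U\|_{L^2}$.

\begin{theorem}\label{Main}
Fix $\Pi=(\gamma,\omega,\beta,\lambda,\mu)$ with $\lambda,\beta\sim1$ and $|\gamma|,|\omega|,|\mu|\lesssim1$. Suppose that $(U,i\eta_j)=0$ for $1\le j\le6$ and that $\delta:=\|U\|_X$ is sufficiently small. Then there is $h\in\R$, $|h|\lesssim\delta^2$, such that the solution of \eqref{NLS} with
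\[
\psi(0)=\calS_\Pi(Q+U+h\rho)
\]
blows up at a time $T=(\beta\lambda^2)^{-1}+O(\delta^2)$. For $0\le t<T$ one has
\[
\psi(t)=\calS_{\Pi(t)}Q+R(t),\qquad
\lambda(t)=\big(1+O(\delta^2)\big)\frac{\lambda T}{T-t},\qquad
\|R(t)\|_{H^1}\lesssim\delta,
\]
where $\Pi(t)$ is a $C^1$ path along which $(T-t)\lambda(t)$ and $\mu(t)$ converge as $t\to T$. Moreover, $\|R(t)\|_{L^\infty}\lesssim\delta$ and $\|\psi(t)\|_{H^1}\sim(T-t)^{-1}$.
\end{theorem}

{\bf Remark:} This contains the main theorem of \cite{KriSch2}. There the data are written as $W(0)+\mathcal T_\infty^{-1}[U+\sum_j\tilde\lambda_j\eta_j]$, with\footnote{The linear phase of $W$ is $\omega z$, as in Section 3.1 of \cite{KriSch2}. The statement of the theorem there prints $\omega(x-\mu)$, but its value of $v_\infty$ corresponds to $\omega z$.} $W(0)=\calS_\Pi Q$. For the parameters
\[
a_\infty=\lambda,\quad b_\infty=\beta\lambda,\quad y_\infty=\lambda\mu,\quad v_\infty=\omega+\tfrac12\beta\lambda\mu,\quad \gamma_\infty=\gamma+\tfrac14\beta\lambda^2\mu^2,
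\]
the map $\mathcal T_\infty^{-1}$ acts on initial data as $\calS_\Pi$. So one takes these parameters, $\tilde\lambda_6=h$, and $\tilde\lambda_1=\dots=\tilde\lambda_5=0$. Theorem~\ref{Main} is slightly stronger than that result. It adjusts a single coefficient, it needs only one derivative of $U$, and it bounds $\|R\|_{H^1}$ by $\delta$ instead of $\delta(T-t)^{-1}$. Like \cite{KriSch2}, it says nothing about uniqueness of $h$ or its dependence on $U$.

\medskip

As in \cite{BW,KriSch2}, we use the pseudo-conformal symmetry and look for a global solution $u(s,y)$ which converges locally to a soliton. The argument has four stages.

\medskip
{\bf Stage A: Modulation.} We write $u$ as a symmetry applied to $Q+r$, where the root part of $r$ is $a\rho$. Working in the frame of the moving soliton is standard, see \cite{Per,MeRa}. It matters here that $a$ is measured in this frame too, for then its equation has no term linear in the radiation. The second derivatives of scale and position are roughly of size $|a|+\|r\|_\loc^2$, where $\|\cdot\|_\loc$ is a local norm. It is therefore enough to prove $\|r\|_\loc\lesssim s^{-5/4}$ and $|a|\lesssim s^{-5/2}$.

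\medskip
{\bf Stage B: The exotic mode.} The equation for $a$ has a quadratic term, and direct integration gives only $|a|\lesssim s^{-3/2}$. Krieger and Schlag detected a cancellation in this term and exploited it by oscillatory integral estimates. We show instead that the term is, up to cubic errors, the time derivative of a localized quadratic form (Lemma~\ref{normal}). The form comes from an observation of Buslaev and Perelman \cite{BusPer2}, made for a different purpose: the spectral projections of the linearized operator on the two half-lines differ from the free ones by localizing operators.

\medskip
{\bf Stage C: The radiation.} The global norms are controlled by the three conservation laws. For local decay, the obstacle is the quintic term, which is not localized. We first let it evolve under the free flow on each half-line, by odd reflection, and so reduce it to localized sources (Lemma~\ref{reflection}). This rests on the familiar fact that odd free waves decay faster near the origin. It replaces the distorted Fourier and Littlewood--Paley analysis of \cite{KriSch2}. From that paper we keep the use of the operator $y+2is\partial_y$ and the device of freezing the phase at the final time in Duhamel's formula.

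\medskip
{\bf Stage D: Shooting.} Three scalar quantities remain unstable. Their initial values are chosen by Brouwer's theorem, as for instance in \cite{CMM}. Two of them are symmetry parameters and disappear on returning to $\psi$. A related combination of modulation and shooting was used by Kim and Kwon \cite{KK} for pseudo-conformal blow-up in the Chern--Simons--Schr\"odinger equation.

\medskip
We take two things from the literature. One is the linear theory in Theorem~\ref{linear}, which \cite{KriSch2} also quotes from earlier work. The other is the Cauchy theory \cite{Caz}. Namely, \eqref{NLS} is locally well-posed in $H^1$ and in $\Sigma=\{f\in H^1:xf\in L^2\}$, and a solution continues as long as its $H^1$ norm is bounded. A solution $u(s,y)$, $s>0$, in $\Sigma$ conserves
\begin{equation}\label{conserved}
\|u\|_2^2,\qquad E(u)=\tfrac12\|u_y\|_2^2-\tfrac16\|u\|_6^6,\qquad s^2E(e^{-iy^2/4s}u).
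\end{equation}

\section{Facts about the linearized operator.}

The linearization at $e^{is}Q$ is $\partial_sf=\calL f$, with the real-linear operator
\[
\calL f=i\big(f''-f+Q^4(3f+2\bar f)\big).
\]
It satisfies $(\calL f,ig)=-(f,i\calL g)$ and
\[
\calL\eta_1=\calL\eta_3=0,\quad \calL\eta_2=2\eta_1,\quad \calL\eta_4=-2\eta_3,\quad \calL\eta_5=-4\eta_2,\quad \calL\eta_6=-\eta_5 .
\]
With $\kappa=\frac12\|xQ\|_2^2$ one has
\[
(\Lambda Q,Q)=0,\quad(\rho,Q)=\kappa,\quad(\Lambda Q,x^2Q)=-2\kappa,\quad(Q',xQ)=-\tfrac12\|Q\|_2^2 .
\]
Together with parity, this shows that the matrix $\Omega=\big((\eta_j,i\eta_k)\big)_{j,k\le6}$ is invertible. Let $P$ be the projection with kernel $\calN$ and range $(i\calN)^\perp$. It commutes with $\calL$ and is bounded for the norm
\[
\|f\|_\loc=\|\la x\ra^{-1}f\|_\infty .
\]
On vectors $\vec f=(f,\bar f)$, the operator $\calL$ acts as $i\calH$, where
\[
\calH=\calH_0+V,\quad \calH_0=\sigma_3(\partial_x^2-1),\quad
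V=Q^4\begin{pmatrix}3&2\\-2&-3\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\begin{theorem}\label{linear}
The spectrum of $\calH$ on $L^2(\R;\mathbb C^2)$ is $(-\infty,-1]\cup\{0\}\cup[1,\infty)$. Its generalized kernel is spanned by the $\vec\eta_j$, it has no other eigenvalues, and $\pm1$ are not resonances. For $s>0$,
\[
\|e^{s\calL}Pf\|_\infty\lesssim s^{-1/2}\|f\|_1,\qquad
\|e^{s\calL}Pf\|_\loc\lesssim s^{-3/2}\|\la x\ra f\|_1 .
\]
\end{theorem}

The spectral facts are due to Weinstein \cite{Wei} and Perelman \cite{Per}; see also the last section of \cite{KriSch1}. Given these facts, the two estimates are Propositions 7.1 and 8.1 of \cite{KriSch1}, which build on \cite{BusPer1}.

Denote the Duhamel integral by
\[
\calI F(s)=\int_1^se^{(s-\sigma)\calL}PF(\sigma)\,d\sigma .
\]
The two estimates give $\|e^{s\calL}Pf\|_\loc\lesssim s^{-1/2}\la s\ra^{-1}\|\la x\ra f\|_1$. Splitting the integral at $\sigma=s/2$, we find for $\alpha\in\{\frac54,\frac32\}$ and each $s\ge1$ that
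\begin{equation}\label{conv}
\|\la x\ra F(\sigma)\|_1\le\la s-\sigma\ra^{\frac32-\alpha}\sigma^{-\alpha}\ \text{ on }[1,s]
\quad\Longrightarrow\quad
\|\calI F(s)\|_\loc\lesssim s^{-\alpha}.
\end{equation}

The next lemma handles sources which are not localized. It involves
\begin{equation}\label{J}
J=J(s)=x+2is\partial_x=2is\,e^{ix^2/4s}\,\partial_x\,e^{-ix^2/4s},
\end{equation}
which commutes with $i\partial_s+\partial_x^2$.

\begin{lemma}\label{reflection}
Let $f\in C([1,S];H^1)$ satisfy $s\|f(s)\|_\infty+\|Jf(s)\|_1\le s^{-3/2}$. Then $\|\calI f(s)\|_\loc\lesssim s^{-3/2}$ on $[1,S]$, uniformly in $S$.
\end{lemma}

\begin{proof}
Take a smooth real $\chi$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. The function $(1-\chi(x)^2-\chi(-x)^2)f$ is supported in $[-1,1]$ and is covered by \eqref{conv}. By reflection symmetry it remains to treat $\chi^2f$. Define the odd functions
\[
\tilde f(s,x)=(\chi f)(s,x)-(\chi f)(s,-x),\qquad
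Z(s)=\int_1^se^{i(s-\sigma)(\partial_x^2-1)}\tilde f(\sigma)\,d\sigma .
\]
Since $[J,\chi]=2is\chi'$, we have $\|J\tilde f(s)\|_1\lesssim s^{-3/2}$. The free dispersive estimate yields
\[
\|JZ(s)\|_\infty\lesssim\int_1^s(s-\sigma)^{-1/2}\sigma^{-3/2}\,d\sigma\lesssim s^{-1/2}.
\]
Because $Z(s,0)=0$, formula \eqref{J} now gives
\[
|Z|\lesssim s^{-3/2}|x|,\qquad |Z_x|\le\frac{|JZ|+|xZ|}{2s}\lesssim s^{-3/2}\la x\ra^2 .
\]
Next, $\chi\tilde f=\chi^2f$, and hence
\[
(\partial_s-\calL)(\chi Z)=\chi^2f-F,\qquad
F=i\big(2\chi'Z_x+\chi''Z+\chi Q^4(3Z+2\bar Z)\big).
\]
Thus $\calI(\chi^2f)=P(\chi Z)+\calI F$. Both $\|\chi Z\|_\loc$ and $\|\la x\ra F\|_1$ are $O(s^{-3/2})$, so \eqref{conv} finishes the proof.
\end{proof}

The second lemma supplies the correction to the exotic mode. The localization of the operator $D$ in its proof is a version of the estimate from \cite{BusPer2} mentioned in Stage B; see also \cite[Lemma B.1]{Cuc}.

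\begin{lemma}\label{normal}
There is a real-linear operator $M$, symmetric for $(\cdot,\cdot)$, such that
\begin{gather}
\|\la x\ra^nMf\|_{H^1}\lesssim_n\|\la x\ra^{-n}f\|_2\qquad\text{for all }n\ge0,\label{Mloc}\\
2(\calL f,Mf)=4\int Q^4\,\Re f\,\Im f\qquad\text{for all }f\in H^1.\label{Mid}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau\in\R$ let $\calR(\tau)=(\calH-\frac12-i\tau)^{-1}$, and define $\calR_0(\tau)$ likewise from $\calH_0$. The diagonal entries of $\calR_0$ are, up to sign, convolutions with $e^{-k|x|}/2k$, where $k^2=1\pm(\frac12+i\tau)$ and $\Re k\sim|k|\sim\la\tau\ra^{1/2}$. So on every polynomially weighted $L^2$ space,
\[
\|\calR_0\|\lesssim\la\tau\ra^{-1},\qquad\|\partial_x\calR_0\|\lesssim\la\tau\ra^{-1/2}.
\]
The line $\frac12+i\R$ misses the spectrum of $\calH$. By continuity, and by a Neumann series for large $|\tau|$, the operators $\calR(\tau)$ are uniformly bounded on $L^2$. Put
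\[
D=\frac1\pi\int_\R(\calR-\calR_0)\,d\tau=\frac1\pi\int_\R\calR_0\,(V\calR V-V)\,\calR_0\,d\tau .
\]
As $V$ decays exponentially, the integrand and its adjoint map $\la x\ra^nL^2$ to $\la x\ra^{-n}H^1$ with norm $O(\la\tau\ra^{-3/2})$. Therefore \eqref{Mloc} holds for the symmetric operator $M$ defined by
\[
(Mf,f)=\tfrac14\Re\la\sigma_3D\vec f,\vec f\,\ra .
\]
By the spectral theorem, $\frac1\pi\int_{-L}^L\calR_0\,d\tau$ converges strongly to $\operatorname{sgn}(\calH_0-\frac12)=-\sigma_3$ as $L\to\infty$. So $D-\sigma_3$ is the strong limit of $\frac1\pi\int_{-L}^L\calR\,d\tau$, and it commutes with $e^{is\calH}$. This group preserves the form $\la\sigma_3\cdot,\cdot\ra$, because $\sigma_3\calH$ is symmetric. It follows that
\[
\Re\la\sigma_3(D-\sigma_3)\vec f,\vec f\,\ra=4(Mf,f)-2\|f\|_2^2
\]
is invariant under $e^{s\calL}$. Differentiating at $s=0$ gives
\[
2(\calL f,Mf)=(\calL f,f)=(2iQ^4\bar f,f),
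\]
which is \eqref{Mid}. This holds first for $f\in H^2$, and then for $f\in H^1$ by density.
\end{proof}

\section{The modulated equations}

\subsection{The decomposition and the symmetry parameters.}

Let $U$ be as in Theorem~\ref{Main}. If $U=0$ we take $h=0$ and the explicit solution, so assume $\delta>0$. Let $u(s,y)$, $s\ge1$, solve \eqref{NLS} with
\begin{equation}\label{data}
u(1,y)=e^{i(v_1y-b_1y^2/4)}(Q+U+h\rho)(y),
\end{equation}
where $h,v_1,b_1$ are small real numbers to be chosen. For $p=(\theta,\nu,\xi,v,b)$ with $\nu>0$, define the unitary operator
\[
(g_pf)(y)=\nu^{1/2}e^{i\Theta}f(z),\qquad \Theta=\theta+vy-\tfrac14by^2,\qquad z=\nu(y-\xi).
\]
The five operators $g_p^{-1}\partial_{p_j}g_p$ form a basis of the real span of
\[
G_1=i,\quad G_2=\Lambda,\quad G_3=\partial_z,\quad G_4=iz,\quad G_5=iz^2 .
\]
These are antisymmetric, and $G_jQ=\eta_j$. We decompose
\begin{equation}\label{decomp}
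u(s)=g_{p(s)}\big(Q+r(s)\big),\qquad (1-P)r(s)=a(s)\rho,
\end{equation}
and write $q=g_pr$ for the radiation in the variable $y$. At $s=1$ this holds with $p=(0,1,0,v_1,b_1)$, $r=U+h\rho$ and $a=h$.

Condition \eqref{decomp} amounts to the six equations $(u,g_pi\eta_k)=(Q+a\rho,i\eta_k)$, which are smooth in $u\in H^{-1}$, $p$ and $a$. After a change of basis, their Jacobian in $(p,a)$ is $\Omega+O(\|r\|_\loc)$. By the implicit function theorem, the decomposition therefore continues uniquely past any time at which it holds with $\|r\|_\loc$ small. The parameters are $C^1$ in $s$. The parameters and $\|r\|_\loc$ are jointly continuous in $(s,h,v_1,b_1)$.

Substituting \eqref{decomp} in \eqref{NLS} gives
\begin{equation}\label{req}
\partial_sr=\nu^2\big(\calL r+iN(r)\big)+\sum_{j=1}^5m_jG_j(Q+r),
\end{equation}
where $N(r)=|Q+r|^4(Q+r)-Q^5-Q^4(3r+2\bar r)$ and
\begin{gather*}
m_2=b-\dot\nu/\nu,\qquad m_3=\nu(\dot\xi-2v+b\xi),\\
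m_1+m_4z+m_5z^2=(\nu^2-v^2-\dot\theta)-(\dot v-bv)y+\tfrac14(\dot b-b^2)y^2 .
\end{gather*}
The last polynomial is $\nu^2-\Theta_s-\Theta_y^2$. Consequently, if $|\nu-1|+|\xi|\le\frac12$, then
\begin{equation}\label{ode}
|\dot\theta+v^2-\nu^2|+|\dot\nu-b\nu|+|\dot\xi-2v+b\xi|+|\dot v-bv|+|\dot b-b^2|\lesssim|m| .
\end{equation}

\subsection{The corrected exotic mode.}

Since $Q\in i\calN$, we have $(r,Q)=\kappa a$. We replace $a$ by
\[
A=(r,Q)+(Mr,r)=\kappa a+O(\|r\|_\loc^2).
\]

\begin{lemma}\label{mod}
If $|\nu-1|+|\xi|\le\frac12$ and $\|r\|_\loc$ is small, then
\[
|m|+|\dot a|\lesssim|a|+\|r\|_\loc^2,\qquad
|\dot A|\lesssim\big(|a|+\|r\|_\loc^2\big)\|r\|_\loc .
\]
\end{lemma}

\begin{proof}
Pair \eqref{req} with $i\eta_k$. We have $(\calL r,i\eta_k)=a(\calL\rho,i\eta_k)$ and $|N(r)|\lesssim\la z\ra^5\|r\|_\loc^2$, while $(G_jr,i\eta_k)=-(r,G_ji\eta_k)=O(\|r\|_\loc)$. Hence
\[
\Big(\dot a\eta_6-\sum_{j\le5}m_j\eta_j,\ i\eta_k\Big)=O\big(|a|+\|r\|_\loc^2+|m|\|r\|_\loc\big).
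\]
The first bound follows because $\Omega$ is invertible.

Next, $r$ is continuous in $\Sigma$ and, by \eqref{req}, $C^1$ in its dual. In view of \eqref{Mloc} we may differentiate and obtain $\dot A=(\partial_sr,Q+2Mr)$. Now $(\calL r,Q)=0$ and $(G_jQ,Q)=0$. Also $\|\la z\ra^nMr\|_{H^1}\lesssim_n\|r\|_\loc$. Therefore
\[
\dot A=\nu^2\big[2(\calL r,Mr)+(iN(r),Q)\big]+O\big(\|r\|_\loc^3+|m|\|r\|_\loc\big).
\]
Finally $\Im N(r)=(|Q+r|^4-Q^4)\Im r$, so that
\[
(iN(r),Q)=-\int Q\,\Im N(r)=-4\int Q^4\,\Re r\,\Im r+O(\|r\|_\loc^3).
\]
By \eqref{Mid}, the quadratic terms cancel.
\end{proof}

\section{The shooting step.}

\subsection{Deducing Theorem~\ref{Main} from a global solution.}

\begin{proposition}\label{global}
There are $h,v_1,b_1=O(\delta^2)$ such that $u$ and its decomposition \eqref{decomp} exist for all $s\ge1$ and satisfy
\[
|v|+|b|+|\dot\nu|+|\dot\xi|\lesssim\delta^2s^{-3/2},\qquad \|q\|_{H^1}+\|Jq\|_2\lesssim\delta .
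\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Main}]
By phase rotation, translation and scaling, assume $\gamma=\mu=0$ and $\lambda=1$. Put $\omega'=\omega-v_1$, $\beta'=\beta-b_1$, $T=1/\beta'$ and $\ell=T/(T-t)$. A Galilei transformation followed by a pseudo-conformal one gives
\[
(\calC f)(t,x)=\ell^{1/2}e^{i\ell(\omega'x-\beta'x^2/4-\omega'^2t)}f(s,y),\qquad s=1+\ell t,\quad y=\ell(x-2\omega't).
\]
Thus $\psi=\calC u$ solves \eqref{NLS} on $[0,T)$. By \eqref{data}, it has the required initial value $e^{i(\omega x-\beta x^2/4)}(Q+U+h\rho)$.

The function $\calC g_pQ$ has the form $\calS_{\Pi(t)}Q$, with
\[
\lambda(t)=\ell\nu(s),\qquad\mu(t)=2\omega't+\xi(s)/\ell .
\]
The quantities $\nu-1$ and $\xi$ are $O(\delta^2)$ and converge as $s\to\infty$. This proves the claims about $\lambda(t)$ and $\mu(t)$. Since $\ell=\beta's+1-\beta'$,
\[
\partial_x\calC=\calC\big(\ell\partial_y-\tfrac i2\beta'y+i\omega'\big)
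=\calC\big(-\tfrac i2\beta'J+(1-\beta')\partial_y+i\omega'\big).
\]
As $\calC$ preserves the $L^2$ norm, $R=\calC q$ satisfies $\|R\|_\infty\lesssim\|R\|_{H^1}\lesssim\delta$. The same formula gives $\|\calC g_pQ\|_{H^1}\lesssim\ell$, while the derivative of $|\calC g_pQ|$ has $L^2$ norm $\ell\nu\|Q'\|_2$. Hence $\|\psi(t)\|_{H^1}\sim\ell$.
\end{proof}

\subsection{Deducing the global solution from a priori bounds.}

Let $K$ be a large constant, and let $\delta$ be small depending on $K$. From now on, implied constants depend on $K$ only when this is shown by a subscript. Collect the three unstable quantities in the vector
\[
Y(s)=\delta^{-2}\big(s^{5/2}A,\ K^{-3}s^{3/2}v,\ K^{-3}s^{3/2}b\big)\in\R^3 .
\]
We parametrize the data \eqref{data} by $Y(1)$ in the closed unit ball. This determines $v_1$ and $b_1$. As for $h$, the function
\[
h\longmapsto A(1)=\kappa h+\big(M(U+h\rho),U+h\rho\big)
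\]
is $O(\delta^2)$ at $h=0$ and has derivative $\kappa+O(\delta)$ on $[-\delta,\delta]$. So $Y(1)$ determines a unique $h$ in this interval. It depends continuously on $Y(1)$, and $|h|\lesssim\delta^2$.

\begin{defi}
The solution is \emph{trapped} on $[1,S]$ if $u$ and its decomposition exist on this interval and
\begin{equation}\label{trap}
\|r\|_\loc\le K\delta s^{-5/4},\qquad|\nu-1|+|\xi|\le\delta,\qquad|Y|\le1 .
\end{equation}
\end{defi}

For large $K$, these inequalities hold at $s=1$. The following theorem is proved in the next section.

\begin{theorem}\label{core}
If $K$ is large enough and $\delta\le\delta_0(K)$, then a solution trapped on $[1,S]$ has the following properties there, with constants independent of $S$.
\begin{enumerate}
\item[(i)] $|\dot\nu|+|\dot\xi|\lesssim_K\delta^2s^{-3/2}$ and $|\nu-1|+|\xi|+|\dot\theta-1|\lesssim_K\delta^2$.
\item[(ii)] $\frac d{ds}|Y|^2>0$ whenever $|Y|=1$.
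\item[(iii)] $\|q\|_{H^1}+\|Jq\|_2+s^{1/2}\|q\|_\infty\lesssim_K\delta$.
\item[(iv)] $\|r\|_\loc\le\frac12K\delta s^{-5/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{global}]
Fix such a $K$. By (i) and (iii), it suffices to find a solution which is trapped for all times. Suppose that for every $Y(1)$ the supremum $S_*$ of the admissible $S$ is finite.

On $[1,S_*)$ the norm $\|u\|_{H^1}$ is bounded by (iii), and $\dot p,\dot a$ are bounded by \eqref{ode} and Lemma~\ref{mod}. So the solution and its decomposition extend beyond $S_*$. By (i) and (iv), the first two inequalities in \eqref{trap} are strict up to and slightly beyond $S_*$. Hence $|Y(S_*)|=1$. By (ii), $|Y|<1$ on $[1,S_*)$ and $|Y|>1$ immediately after $S_*$.

Continuous dependence on the data now shows that $S_*$ is a continuous function of $Y(1)$. Moreover, $S_*=1$ when $|Y(1)|=1$. Thus $Y(1)\mapsto Y(S_*)$ is a retraction of the closed ball onto its boundary, contrary to Brouwer's theorem.
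\end{proof}

\section{The proof of the a priori bounds, Theorem~\ref{core}.}

\subsection{Controlling the parameters.}

From \eqref{trap} and Lemma~\ref{mod} we get
\begin{equation}\label{am}
|a|+|m|\lesssim K^2\delta^2s^{-5/2},\qquad|\dot A|\lesssim_K\delta^3s^{-15/4},\qquad|v|+|b|\lesssim_K\delta^2s^{-3/2}.
\end{equation}
Inserting this in \eqref{ode} and integrating from $s=1$ proves (i). For small $\delta$, it also gives $|\dot v|+|\dot b|\lesssim K^2\delta^2s^{-5/2}$. Since $\frac{15}4>\frac72$, we conclude that
\[
s\dot Y=\operatorname{diag}\big(\tfrac52,\tfrac32,\tfrac32\big)Y+O(K^{-1})+O_K(\delta).
\]
This implies (ii).

\subsection{Controlling the global norms by conservation laws.}

The mass of $u$ equals $\|Q\|_2^2+2\kappa a+\|q\|_2^2$, so $\|q\|_2\lesssim_K\delta$.

The other two quantities in \eqref{conserved} are treated together. Let $c\in\{0,1/s\}$, and regard $\varphi=\Theta-cy^2/4$ as a quadratic polynomial in $z$. By (i) and \eqref{am},
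\[
\nu\varphi'(z)=v-\tfrac12(b+c)(\xi+z/\nu)=-\tfrac12cz+O_K(\delta^2s^{-1}\la z\ra).
\]
Using $E(Q)=0$ and the equation for $Q$, expand
\begin{gather*}
E\big(e^{i\varphi}(Q+r)\big)=\tfrac12\|\varphi'Q\|_2^2+(\Phi,r)+E(e^{i\varphi}r)+O(\|r\|_\loc^2),\\
\Phi=(\varphi'^2-1)Q-i(2\varphi'Q'+\varphi''Q).
\end{gather*}
The error comes from the terms of $|Q+r|^6$ of degree two to five in $r$, each of which contains a factor $Q$. The function $\Phi$ is a combination, with bounded real coefficients, of $Q$, $zQ$, $z^2Q$, $iQ'$ and $i\Lambda Q$. All of these lie in $i\calN$, so $(\Phi,r)=a(\Phi,\rho)=O(|a|)$. Multiplying by $\nu^2$ and returning to the variable $y$, we obtain
\[
E(e^{-icy^2/4}u)=\tfrac18c^2\|zQ\|_2^2+E(e^{-icy^2/4}q)+O_K(\delta^2s^{-2}).
\]
By \eqref{conserved}, both $E(q)$ and $s^2E(e^{-iy^2/4s}q)$ are therefore constant up to $O_K(\delta^2)$. At $s=1$ they are $O(\delta^2)$.

The inequality $\|f\|_6^6\lesssim\|f\|_2^4\|f'\|_2^2$ gives $E(f)\ge\frac14\|f'\|_2^2$ when $\|f\|_2$ is small. With \eqref{J}, it follows that $\|q_y\|_2+\|Jq\|_2\lesssim_K\delta$. Finally $\|q\|_\infty^2\lesssim s^{-1}\|q\|_2\|Jq\|_2$, again by \eqref{J}. This proves (iii).

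\subsection{Improving the local decay.}

Fix $s\in[1,S]$. For $1\le\sigma\le s$ set
\[
\vartheta(\sigma)=\theta(s)+\sigma-s,\qquad
\zeta(\sigma)=e^{-i\vartheta(\sigma)}q(\sigma),\qquad
W(\sigma)=e^{-i\vartheta(\sigma)}g_{p(\sigma)}Q .
\]
Note that $\|\zeta\|_\loc\sim\|r\|_\loc$. By (i), $|\theta(\sigma)-\vartheta(\sigma)|\lesssim_K\delta^2(s-\sigma)$, and $\nu-1,\xi,v,b$ are $O_K(\delta^2)$. Hence
\begin{equation}\label{WQ}
e^{|y|/2}|W(\sigma)-Q|\lesssim_K\min\big(1,\delta^2\la s-\sigma\ra\big)\le\delta^{1/2}\la s-\sigma\ra^{1/4}.
\end{equation}
The computation leading to \eqref{req} shows that $g_pQ$ solves $\partial_\sigma w=i(w_{yy}+|w|^4w)-g_p\sum_jm_j\eta_j$. Subtracting this from the equation for $u$ gives
\[
\partial_\sigma\zeta=\calL\zeta+i|\zeta|^4\zeta+F,
\]
where
\[
F=i\big[|W+\zeta|^4(W+\zeta)-|W|^4W-|\zeta|^4\zeta-Q^4(3\zeta+2\bar\zeta)\big]+e^{-i\vartheta}g_p\sum_{j\le5}m_j\eta_j .
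\]
Thus
\[
P\zeta(s)=e^{(s-1)\calL}P\zeta(1)+\calI F(s)+\calI(i|\zeta|^4\zeta)(s).
\]
We estimate the three terms in turn.

\smallskip
{\it The data.} We have $\|\zeta(1)\|_X\lesssim\delta$. Theorem~\ref{linear} for $s\ge2$, and the boundedness of $e^{(s-1)\calL}$ on $H^1$ for $s\le2$, give
\[
\|e^{(s-1)\calL}P\zeta(1)\|_\loc\lesssim\delta s^{-3/2}.
\]

{\it The localized source.} The part of the bracket in $F$ which is linear in $\zeta$ equals $3(|W|^4-Q^4)\zeta+2(|W|^2W^2-Q^4)\bar\zeta$. Its other terms have degree two to four in $\zeta$ and contain a factor $W$ or $\bar W$. By \eqref{WQ}, \eqref{trap} and \eqref{am},
\begin{align*}
\|\la y\ra F(\sigma)\|_1&\lesssim_K\delta^{1/2}\la s-\sigma\ra^{1/4}\|\zeta\|_\loc+\|\zeta\|_\loc^2+|m|\\
&\lesssim_K\delta^{3/2}\la s-\sigma\ra^{1/4}\sigma^{-5/4}.
\end{align*}
So \eqref{conv} gives $\|\calI F(s)\|_\loc\lesssim_K\delta^{3/2}s^{-5/4}$.

\smallskip
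{\it The quintic term.} By \eqref{J}, $J(|\zeta|^4\zeta)=3|\zeta|^4J\zeta-2|\zeta|^2\zeta^2\overline{J\zeta}$. Therefore (iii) implies
\[
\sigma\big\||\zeta|^4\zeta\big\|_\infty+\big\|J(|\zeta|^4\zeta)\big\|_1
\lesssim\sigma\|\zeta\|_\infty^5+\|\zeta\|_\infty^3\|\zeta\|_2\|J\zeta\|_2\lesssim_K\delta^5\sigma^{-3/2}.
\]
Lemma~\ref{reflection} yields $\|\calI(i|\zeta|^4\zeta)(s)\|_\loc\lesssim_K\delta^5s^{-3/2}$.

\smallskip
It remains to bound the root part of $\zeta(s)$. We have $\zeta(s)=\tilde gr(s)$, where $\tilde g=e^{-i\theta(s)}g_{p(s)}$ has parameters within $O_K(\delta^2)$ of those of the identity. Hence
\[
(\zeta(s),i\eta_k)=(r,i\tilde g^{-1}\eta_k)=a(\rho,i\eta_k)+O_K(\delta^2)\|r\|_\loc,
\]
and so $\|(1-P)\zeta(s)\|_\loc\lesssim_K\delta^2s^{-5/4}$. Altogether,
\[
\|r(s)\|_\loc\le\big(C+C_K\delta^{1/2}\big)\delta s^{-5/4},
\]
with $C$ independent of $K$. Choosing $K\ge4C$, and then $\delta$ small, gives (iv). This completes the proof of Theorem~\ref{core}, and with it the proof of Theorem~\ref{Main}. \qed

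\end{document}
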